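# Sorting with O(n log n) independent random comparators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a distribution on pairs of positions of an array of length $n$. Repeatedly draw a pair, independently of the past, and put its two entries in order. Olesker-Taylor showed that the harmonic distribution sorts in $\Theta(n\log^2 n)$ steps, and conjectured that no distribution does better. Bierwirth, Doerr and Lengler proved this for distributions that depend only on distance. We disprove the conjecture. We construct a distribution that sorts any given input in $O(n\log n)$ steps, in expectation and with high probability. This is optimal.

## 1. Introduction

Let $q$ be a distribution on pairs $i<j$ in $[n]=\{1,\dots,n\}$. One step of the *$q$-sorter* draws a pair from $q$ and swaps the two entries if they are out of order. Every step counts, whether or not it swaps.

**Previous results.**

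- Olesker-Taylor [OT] proved that $q_{ij}\propto 1/(j-i)$ sorts in $\Theta(n\log^2 n)$ steps. To our knowledge this was the best upper bound for any $q$. He posed as an open question, with a stated "soft" belief in its truth, that every $q$ needs $\Omega(n\log^2 n)$ steps.
- Bierwirth, Doerr and Lengler [BDL] proved that lower bound when $q_{ij}$ depends only on $j-i$. If such a distribution may change over time, even adaptively, they showed that the optimum is $\Theta(n\log^2 n/\log\log n)$. They left general fixed distributions open.
- The bound $O(n\log n)$ was known when the comparators follow a schedule, as in the AKS network [AKS] and randomized Shellsort [G].

We show that no schedule is needed.

**Theorem 1.** There is an absolute constant $C$ such that, for every $n\ge2$, there is an explicit distribution $q_n$ with the following property. For every input and every $a\ge1$,
$$\Pr[\text{the $q_n$-sorter needs more than } Ca\,n\log n\text{ steps}]\le n^{-a}.$$
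In particular, the expected number of steps is $O(n\log n)$.

A fixed sequence of $t$ comparators sorts at most $2^t$ permutations. So for every $q$, some input is sorted within $t$ steps with probability at most $2^t/n!$. The optimal complexity in this model is therefore $\Theta(n\log n)$.

The constant $C$ is enormous, and $q_n$ uses some positions far more often than others. We do not claim the practicality or the parallel speed-up of the harmonic sorter.

**Idea.** Work with 0–1 inputs in continuous time. We can afford total rate $O(n\log n)$ and must finish in constant time.

Divide the array into $n^{\Omega(1)}$ rows. A *switch*, built on a few positions, collects ones from the rows left of some pivot and delivers them to the rows right of it. Suppose each row supplies ones and zeros in exact proportion to how many it holds. Then conservation forces the pivot to the correct threshold, and the number of misplaced entries decays at rate 1. A *valve* achieves this proportionality, up to exponentially small error, for densities below a cap.

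We run $\Theta(\log n)$ such devices at once, with decreasing caps. A device whose cap is exceeded may have the wrong pivot, but its cap limits the harm. As densities fall, more devices become accurate, and the decay rate reaches $\Theta(\log n)$ in constant time. A separate mechanism removes the last misplaced entries. We then recurse inside the one remaining unsorted row.

**Credits.** The use of continuous time and threshold projections follows [OT]. The switch has the capacities of a fat-tree [L]. Lemma 4 concerns the mean-field recursion of the asymmetric exclusion process [DDM]. Lemma 8 is a stochastic form of $L^1$-contraction for monotone conservative systems [CT]. Section 6 uses express lanes, as in skip lists [P]. No result of these papers is needed in the proofs.

## 2. Continuous time

Call the positions *cells*. In a weighted multigraph on the cells, each edge has an independent Poisson clock of the given rate. When the clock rings, the edge sorts its endpoints. On 0–1 inputs, ones only move right.

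**Theorem 2.** There are absolute constants $k_*,C_*,\lambda_*>0$ with the following property. For every integer $L\ge k_*$ there is a weighted multigraph on $[2^L]$, of total rate $O(2^LL)$, such that the sorting time $T$ of each 0–1 input satisfies $\mathbb E\,e^{\lambda_*LT}\le e^{C_*L}$.

We use two standard tail bounds.

- **(P)** A Poisson variable of mean at most $a/2$ exceeds $a$ with probability at most $e^{-a/6}$.
- **(M)** Suppose a process jumps by at most 2 in absolute value, and only at rings of clocks whose expected number of rings in a given interval is at most $\ell$. For $0<a\le\ell$, the sum of its jumps differs from its integrated drift by more than $a$ with probability at most $2e^{-a^2/(16\ell)}$.

For (M), use the exponential supermartingale with parameter $a/(8\ell)$.

*Proof of Theorem 1 from Theorem 2.* Take $L=\max(k_*,\lceil\log_2n\rceil)$ and pad the input on the right with $+\infty$. The padding never moves, so delete the edges touching it. Let $q_n$ be proportional to the remaining rates. Their sum is at most $C'n\log n$, for an absolute constant $C'\ge1$.

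Comparators commute with thresholding, and an array is sorted once its at most $n$ threshold projections are sorted. So it is unsorted at time $t$ with probability at most $ne^{(C_*-\lambda_*t)L}$. By (P), more than $2C'tn\log n$ rings occur by time $t$ with probability at most $n^{-tn/3}$. The successive ringing pairs are independent samples from $q_n$. Take $t$ to be a large constant times $a$. ∎

The integer $k_*$ is taken sufficiently large. In Sections 3–5, implicit constants do not depend on it.

## 3. A deterministic flow network

Fix an integer $k\ge k_*$ and put $R=2^{\lfloor k/200\rfloor}$.

A *network* is a directed graph with positive rates on its arcs. It has *row nodes* $1,\dots,R$, and its other nodes are *internal*. Given densities $x_v\in[0,1]$, an arc $u\to v$ of rate $w$ carries *flux*
$$w\,x_u(1-x_v).$$

A *profile* is a vector $\rho\in[0,1]^R$. An *equilibrium* for $\rho$ is a choice of densities with $x_y=\rho_y$ at the row nodes and with inflow equal to outflow at every internal node. One always exists. Indeed, adding a small multiple of the net inflow to each internal density maps the cube of internal densities continuously into itself, and Brouwer's theorem applies. We do not need uniqueness.

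The *dual* of a network is obtained by reversing all arcs and the order of the rows. Replacing every density $x$ by $1-x$ then preserves all fluxes.

### 3.1 Switches

Take the binary tree of dyadic subintervals of $[R]$. Below each singleton $\{y\}$, hang a path of $k$ more vertices, all labelled $\{y\}$. These $k+1$ vertices form the *stem* of $y$. Write $|I|$ for the size of the label of a vertex $I$.

Let $c>0$, $0<p\le1/2$ and $W=6/p^2$. A *$(c,p)$-switch* has two internal nodes $D_I,U_I$ for each vertex $I$, and the following arcs:

- the *bypass* $D_I\to U_I$, of rate $cW^3|I|$;
- $D_I\to D_{I'}$ and $U_{I'}\to U_I$ for each child $I'$ of $I$, of rate $cW|I|$;
- $U_{I'}\to D_{I''}$ if $I$ has left child $I'$ and right child $I''$, of rate $cW|I|$.

At the bottom of the stem of $y$, the $U$-node is *inlet $y$* and the $D$-node is *outlet $y$*. Each inlet receives one external arc and each outlet emits one. These arcs have rate at most $c$, and there are no other external arcs. Call their fluxes $\mathrm{in}_y$ and $\mathrm{out}_y$.

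The switch is self-dual and has total rate $O(cp^{-6}kR)$. Assign $D_I$ to the first row of $I$, and $U_I$ to the last. No arc goes to an earlier row. So in equilibrium, for every $b$,
$$\sum_{y\le b}(\mathrm{in}_y-\mathrm{out}_y)=\sum_{y>b}(\mathrm{out}_y-\mathrm{in}_y)\ge0. \tag{1}$$

**Lemma 3.** In every equilibrium, the switch has a *pivot* $z\in[R]$ such that:

- for $y<z$, inlet $y$ has density at most $p$, and $\mathrm{out}_y\le c2^{-k}$;
- for $y>z$, outlet $y$ has density at least $1-p$, and $\mathrm{in}_y\le c2^{-k}$.

*Proof.* Scale so that $c=1$. The arcs into $D_I$ have total rate at most $4W|I|$, and this bounds the bypass flux. Hence
$$x_{D_I}(1-x_{U_I})\le4/W^2,\qquad \min(x_{D_I},1-x_{U_I})\le2/W.$$

Suppose $I$ has children. Let $f$ be the total flux from $D_I$ to their nodes, and $f'$ the total flux from their nodes to $U_I$. Then $f\le2W|I|x_{D_I}$ and $f'\le2W|I|(1-x_{U_I})$, so $\min(f,f')\le4|I|$.

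Conservation on the nodes strictly below $I$ gives $|f-f'|\le|I|$. Thus $f,f'\le5|I|$. If there are two children, conservation on the left child's subtree bounds the flux of $U_{I'}\to D_{I''}$ by $f+|I|\le6|I|$.

Consequently every arc $u\to v$ of the switch satisfies $x_u(1-x_v)\le6/W=p^2$. So $x_u>p$ implies $x_v>1-p\ge p$, and this propagates along directed paths.

Let $z$ be the first row whose stem has a node of density above $p$, or $z=R$ if there is none. Every node of a stem has a directed path to every node of each later stem. So stem densities are at most $p$ before $z$, and at least $1-p$ after $z$.

Let $y<z$, and let $I'$ be the child of $I$ within the stem of $y$. Conservation at $D_{I'}$ gives $W^3x_{D_{I'}}/2\le Wx_{D_I}$. The $D$-densities therefore at least halve at each step down the stem, and $\mathrm{out}_y\le2^{-k}$. The case $y>z$ is dual. ∎

### 3.2 Valves

**Lemma 4.** Let $x_0\ge0$ and $x_1,\dots,x_k\in[0,1]$ satisfy $x_i(1-x_{i+1})=J$ for $0\le i<k$.

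(a) If $x_0\le1/3$, then $x_0-x_1\le2^{1-k}$.

(b) If $J\le2/9$ and $x_{k-1}\le1/3$, then $x_0,x_1\le1/3$ and $|x_0-x_1|\le2^{1-k}$.

*Proof.* For $1\le i<k$,
$$(x_{i-1}-x_i)(1-x_i)=x_i(x_i-x_{i+1}).$$
So $|x_0-x_1|\le2^{1-k}$ whenever $x_1,\dots,x_{k-1}\le1/3$. In (a) we may assume $x_0>x_1$, and then the identity shows that the whole sequence decreases. In (b), backward induction with $x_i=J/(1-x_{i+1})$ gives $x_i\le1/3$ for all $i<k$. ∎

Let $0<\theta,\varepsilon\le1$ and $0<\eta\le1/100$. Put
$$\omega=\theta/\eta,\qquad c=(1+10\eta)\theta.$$
A *valve* joins a row node $y$ to two inlets, called *main* and *waste*. It has internal nodes $A,P_1,\dots,P_k,P'_1,\dots,P'_k$ and the following arcs.

| Arcs | Rate of each |
|---|---|
| $y\to A$ | $1+\varepsilon$ |
| $y\to P'_1$ | $\varepsilon(1+\varepsilon)$ |
| $A\to P_1$ | $\omega/\varepsilon$ |
| $A\to P'_1$ | $\omega$ |
| $P_1\to\dots\to P_k$ | $\omega$ |
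| $P_k\to$ main inlet | $c$ |
| $P'_1\to\dots\to P'_k\to$ waste inlet | $\varepsilon\omega$ |

**Lemma 5.** In an equilibrium, let $f$ and $f'$ be the fluxes from the valve into its main and waste inlets. Put $\delta=4\omega2^{-k}$.

(a) If the main inlet has density at most $\eta$, then $f\ge\min(\rho_y,\theta)-\delta$.

(b) If the waste inlet has density at most $1/2$, then $f\le\rho_y+\delta$.

(c) If both conditions hold, then $f'\le(\varepsilon/\eta)\rho_y+\delta$.

*Proof.* Write $p_i,p'_i$ for the densities of $P_i,P'_i$. Set
$$\xi=\frac{\rho_y}{\omega},\quad J=\frac f\omega,\quad J'=\frac{f'}{\varepsilon\omega},\quad \alpha=\frac{x_A}{\varepsilon},\quad \beta=\alpha+(1+\varepsilon)\xi.$$
Then $J=\alpha(1-p_1)$ and $J'=\beta(1-p'_1)$. So Lemma 4 applies to the *main sequence* $(\alpha,p_1,\dots,p_k)$ with constant $J$, and to the *waste sequence* $(\beta,p'_1,\dots,p'_k)$ with constant $J'$.

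Conservation at $A$ reads
$$(1+\varepsilon)\xi(1-\varepsilon\alpha)=J+\varepsilon\alpha(1-p'_1). \tag{2}$$
Equivalently, $(1+\varepsilon)\xi=J+\varepsilon\alpha(1-p'_1+\beta-\alpha)$. Subtracting $(1+\varepsilon)J=J+\varepsilon\alpha(1-p_1)$ gives the identity for which the rates were chosen:
$$(1+\varepsilon)(\xi-J)=\varepsilon\alpha\big[(\beta-p'_1)-(\alpha-p_1)\big]. \tag{3}$$

(a) We may assume $f\le\theta$, that is, $J\le\eta$. The last arc gives
$$p_k\le\frac1{(1+10\eta)(1-\eta)}\le1-4\eta,$$
so $p_{k-1}\le1/4$. By Lemma 4(b), $|\alpha-p_1|\le2^{1-k}$ and $p_1\le1/3$. Hence $\alpha\le1.5\eta$.

Now (2) gives $(1+\varepsilon)\xi\le3\eta$, so $\beta\le1/3$. By Lemma 4(a), $\beta-p'_1\le2^{1-k}$. Then (3) gives $\xi-J\le2^{2-k}$.

(b) Always $J\le c/\omega\le2\eta$, so we may assume $\xi\le2\eta$.

If $J'>1/10$, then $\alpha(1-p'_1)\ge J'-4\eta\ge J$, and (2) gives $\xi\ge J$.

If $J'\le1/10$, then $p'_k\le1/5$ and $p'_{k-1}\le1/8$. By Lemma 4(b), $\beta\le1/3$ and $|\beta-p'_1|\le2^{1-k}$. Since $\alpha\le\beta$, Lemma 4(a) gives $\alpha-p_1\le2^{1-k}$. Then (3) gives $J-\xi\le2^{2-k}$.

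(c) If $\rho_y>\theta$, use $f'\le\varepsilon\omega=(\varepsilon/\eta)\theta$. Otherwise, combine (a) with
$$f+f'\le(1+\varepsilon)^2\rho_y\le(1+3\varepsilon)\rho_y. \qquad ∎$$

### 3.3 The machine

A *stage* with parameters $\theta,\eta,\varepsilon$ has one *main* $(c,\eta)$-switch and two *waste* $(4\varepsilon\omega,1/2)$-switches. For each row $y$ it also has:

- a valve from $y$ to inlet $y$ of the main switch and inlet $y$ of the first waste switch;
- a *return node*, with an arc of rate $4\varepsilon\omega$ from outlet $y$ of the first waste switch, and an arc of rate $2\varepsilon/\eta$ to $y$;
- a copy of both items with all arcs reversed, inlets and outlets exchanged, and the second waste switch in place of the first.

A stage is self-dual. The *machine* consists of stages $j=1,\dots,k$, which share only the row nodes. Their parameters are
$$\eta_j=\frac{j^{-1/7}}{100},\qquad 
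\theta_j=\begin{cases}1&j\le j_0,\\ j^{-2}+j^{-17/8}&j>j_0,\end{cases}\qquad 
\varepsilon=\frac1{5k\sum_{j\ge1}\omega_j}.$$
Here $\omega_j=\theta_j/\eta_j$ is summable, and $c_j=(1+10\eta_j)\theta_j$.

We choose the absolute constant $j_0\ge2$, and then $k_*>j_0$, so that
$$m\theta_{m+1}-\sum_{j=m+1}^kc_j\ \ge\ \frac1k+\frac{m^{-9/8}}{10}\qquad(j_0\le m\le k). \tag{4}$$
This is possible because $8/7>9/8$ and, for $j_0\le m\le k$,
$$m\theta_{m+1}\ge\frac1m+m^{-9/8}-6m^{-2},\qquad 
\sum_{j=m+1}^kc_j\le\frac1m-\frac1k+\frac89m^{-9/8}+m^{-8/7}.$$

Since $c_j\eta_j^{-6}=O(j^{-8/7})$ is summable and $1/\varepsilon=\Theta(k)$, **the machine has total rate $O(kR)$**. The arcs at any one row node have total rate $O(k)$.

Fix a profile $\rho$. Choose a *threshold row* $y_*\in[R]$ with $y_*-1\le\sum_y(1-\rho_y)\le y_*$. The *misplaced density* is $u_y=\rho_y$ for $y<y_*$, and $u_y=1-\rho_y$ for $y>y_*$. The choice of $y_*$ gives
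$$\Big|\sum_{y<y_*}u_y-\sum_{y>y_*}u_y\Big|\le1. \tag{5}$$
Define the excess over $\theta$ by
$$E(\theta)=\max\Big\{\sum_{y<y_*}(u_y-\theta)_+,\ \sum_{y>y_*}(u_y-\theta)_+\Big\}.$$
Fix any equilibrium of the machine. Let $F^j_y$ be the net flux into row node $y$ from stage $j$, and let $F_y=\sum_jF_y^j$.

**Lemma 6.** Let $z$ be a pivot of the main switch of stage $j$.

(a) $|z-y_*|\le(E(\theta_j)+5)/\theta_j$.

(b) Always $F_y^j\le c_j+5\varepsilon\omega_j$. If $y<z$, then
$$F^j_y\le-\min(\rho_y,\theta_j)+5\varepsilon\omega_j+O(2^{-k}).$$

(c) For $1\le b<R$,
$$-\sum_{y\le b}F_y^j\ge\min\Big\{\sum_{y\le b}\min(\rho_y,\theta_j),\ \sum_{y>b}\min(1-\rho_y,\theta_j)\Big\}-O(R2^{-k}).$$

*Proof.* Drop the index $j$ from the parameters. By conservation, $F^j_y$ is the sum of $\mathrm{out}_y-\mathrm{in}_y$ over the three switches. The two waste outlets carry at most $5\varepsilon\omega$ together. So (b) follows from Lemmas 3 and 5(a).

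For (c), the waste switches contribute nonnegatively, by (1). For the main switch, apply Lemmas 3 and 5(a) to the first sum in (1) if $z>b$. Apply their duals to the second sum if $z\le b$.

For (a), let $z'$ be a pivot of the first waste switch, and put $z_0=\min(z,z')$. Both conditions of Lemma 5 hold at every row $y<z_0$. We claim that
$$\sum_{y>z_0}\min(1-\rho_y,\theta)\le\sum_{y<z_0}\rho_y+3. \tag{6}$$

Suppose $z_0=z$, and consider the main switch. Up to errors $O(2^{-k})$, its inflow is at most $\rho_y$ at each $y<z$, at most 2 at $z$, and zero at each $y>z$. Up to the same error, its outflow at each $y>z$ is at least $\min(1-\rho_y,\theta)$, by the dual of Lemma 5(a). Total inflow equals total outflow, which gives (6).

Suppose $z_0=z'$, and consider the first waste switch. Put $\kappa=\varepsilon/\eta$. Up to errors $O(2^{-k})$, its inflow is at most $\kappa\rho_y$ at each $y<z'$, at most $\kappa$ at $z'$, and zero at each $y>z'$. For $y>z'$, the outlet has density at least $1/2$. If the return node has density at most $1/2$, its incoming flux is at least $\varepsilon\omega=\kappa\theta$. Otherwise its outgoing flux is at least $\kappa(1-\rho_y)$. So $\mathrm{out}_y\ge\kappa\min(1-\rho_y,\theta)$. Dividing the balance equation by $\kappa=\Omega(1/k)$ gives (6).

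If $z_0<y_*$, then (5) and (6) imply
$$\theta(y_*-z_0-1)\le\sum_{z_0<y<y_*}\big(\rho_y+\min(1-\rho_y,\theta)\big)\le E(\theta)+4.$$
So in all cases $y_*-z\le y_*-z_0\le(E(\theta)+5)/\theta$. Duality gives the same bound on $z-y_*$. ∎

For $\phi\in[\theta_k,1]$ and $y\ne y_*$, put
$$B_y(\phi)=\max\{\phi,\ 3|y-y_*|^{-1/3}\}.$$
Call the profile *$\phi$-good* if $u_y\le B_y(\phi)$ for all $y\ne y_*$. Put $\dot u_y=F_y$ for $y<y_*$, and $\dot u_y=-F_y$ for $y>y_*$. Finally, set
$$\nu_b=\min\Big\{\sum_{y\le b}\rho_y,\ \sum_{y>b}(1-\rho_y)\Big\},\qquad 
\psi(\nu)=\nu\min\{k,\max(\nu^{1/4},\nu^{-1/4})\}.$$

**Proposition 7.** There is an absolute constant $\gamma>0$ such that the following hold.

(A) If $\rho$ is $\phi$-good and $B=B_y(\phi)\le1$, then $\dot u_y\le k(B-u_y)-2\gamma B^{3/4}$.

(B) If $\rho$ is $\theta_k$-good and $\nu_b\ge R^{-6}$, then $-\sum_{y\le b}F_y\ge2\gamma\psi(\nu_b)$.

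*Proof.* If $\rho$ is $\phi$-good and $\theta\ge\phi$, then
$$E(\theta)\le\int_0^\infty(3x^{-1/3}-\theta)_+\,dx=13.5\,\theta^{-2}. \tag{7}$$

(A) By duality, assume $y<y_*$. Let $m\le k$ be largest with $\theta_m\ge B$. Then $m\ge j_0$ and $B>\theta_{m+1}$.

For $j\le m$, Lemma 6(a) and (7) put the main pivot within $18.5\,\theta_j^{-3}$ of $y_*$. On the other hand, $B\le\theta_j$ gives $y_*-y\ge27\theta_j^{-3}$. So $y$ is left of that pivot. Also $u_y\le B\le\theta_j$. Summing Lemma 6(b) over all stages and using (4),
$$\begin{aligned}
F_y&\le-mu_y+\sum_{j=m+1}^kc_j+\frac1k+O(k2^{-k})\\
&\le k(B-u_y)-\frac{m^{-9/8}}{20}.
\end{aligned}$$
Since $B^{3/4}\le\theta_m^{3/4}=O(m^{-3/2})$, this proves (A).

(B) Write $\nu=\nu_b$, and consider the minimum in Lemma 6(c).

It is always at least $\min(\nu,\theta_j)$. So if $\nu\le1$, it is at least $\nu$ for every $j\le\min(k,\nu^{-1/2})$.

It is also at least $\nu-1-E(\theta_j)$. To see this, assume $b<y_*$ by duality. The first sum is at least $\nu-E(\theta_j)$. The second is at least $\sum_{y>y_*}u_y-E(\theta_j)$, and $\sum_{y>y_*}u_y\ge\nu-1$ by (5).

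By (7), $1+E(\theta_j)\le15j^4$. So if $\nu\ge1$, the minimum is at least $\nu/2$ for every $j\le\min(k,(\nu/30)^{1/4})$. For $j=1$ it always equals $\nu$, since $\theta_1=1$.

In both cases the minima sum to at least $\psi(\nu)/10$. The total error $O(kR2^{-k})$ is negligible because $\psi(\nu)\ge\nu\ge R^{-6}$. ∎

## 4. The weighted graph

Put $k_1=L$. While $k_i\ge k_*$, put $k_{i+1}=k_i-\lfloor k_i/200\rfloor$. This defines *levels* $1,\dots,h$, with $2\le k_{h+1}<k_*$.

A *level-$i$ block* is a dyadic interval of $\ell_i=2^{k_i}$ cells. For $i\le h$ it splits into $R_i=2^{\lfloor k_i/200\rfloor}$ *rows* of $M_i=\ell_{i+1}$ cells each. These rows are the level-$(i+1)$ blocks. The level-$(h+1)$ blocks are called *base blocks*. For large $k_*$ the $R_i$ are distinct.

Level $i$ has *speed*
$$s_i=\sqrt{L/k_i}+L/k_i^2.$$
Since $k_{i+1}\le(399/400)k_i$,
$$\sum_is_ik_i=O(L),\qquad\sum_i\frac1{s_i}=O(1),\qquad\sum_i\frac1{k_i}=O(1/k_*),\qquad\frac L{s_i}\le k_i^2. \tag{8}$$

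We now describe the edges belonging to one block of level $i\le h$, dropping the index $i$. Note that $\ell\ge R^{200}$ and $M\ge R^{199}$.

**Placing the machine.** Assign each internal node of the machine to a side of a row:

- $D_I$ goes on the left side of the first row of $I$, and $U_I$ on the right side of the last row of $I$;
- valves and reversed return nodes go on the right side of their row;
- reversed valves and return nodes go on the left side of their row.

Each side gets $O(k^2)$ nodes. The arcs within a side form an acyclic graph, so order its nodes topologically. With each row node placed between its two sides, all arcs now point right.

Represent each internal node, in this order, by its own set of $R^{20}$ *gadget cells*. Take these from the first or last $R^{121}$ cells of the row, according to the side, using only cells
$$x\equiv2+R^{100}/2\pmod{R^{100}}.$$
Each side offers $R^{21}$ such cells, and the whole row needs at most $R^{21}$. Represent the row node by the row's *body*, which is the row without its first and last $2R^{121}$ cells.

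Different levels use disjoint sets of gadget cells, because the 2-adic valuation of $x-2$ determines $R$. Gadget cells are $2\bmod4$, so none is the first or last cell of a row at any level.

**Edges.** The block has four kinds of edges.

1. *Machine edges.* For each arc $u\to v$ of rate $w$, join every cell of $u$ to every cell of $v$ at rate $sMw/(|u||v|)$. Here $|u|$ is the number of cells representing $u$.
2. *Polling edges.* For each cell $x$, join $x$ to the first and to the last cell of its row, each at rate $sk$. Omit loops.
3. *Express edges.* Join every two last cells of rows, and every two first cells of rows, at rate $\Lambda=sM/R^4$.
4. *Links.* For $y<R$, join the last cell of row $y$ to the first cell of row $y+1$ at rate $\Lambda/k$.

Finally, join every two cells of each base block by a *base edge* of rate $L2^{-k_*}$.

The edges belonging to a block have total rate $O(sk\ell)$. By (8), **the whole graph has total rate $O(2^LL)$**.

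Call an edge at $x$ *light at $x$* if it is a machine edge that uses $x$ as a body cell, a polling edge created for $x$, or a base edge. Two facts follow from the construction and (8):

- The edges light at any given cell have total rate $O(L)$.
- Every edge at a gadget cell either belongs to that cell's own machine or is light there.

A 0–1 configuration is *confined* to a block $Q$ if every cell left of $Q$ holds 0 and every cell right of $Q$ holds 1. This property persists, and while it holds only edges inside $Q$ can swap. Every input is confined to the level-1 block.

## 5. Moving almost all misplaced entries

Fix a block $Q$ of level $i\le h$ and a configuration confined to it. Drop the index $i$, and in this section measure time in units of $1/s$. By (8), the edges light at a cell then have total rate $O(k^2)$.

Let $\rho_y$ be the fraction of ones in row $y$ of $Q$. Call the level-$i$ machine edges of $Q$ its *own edges*. Put $\tau=R^{-12}$.

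**Lemma 8.** Let $x$ be any equilibrium for the profile $\rho$ at time 0, with net fluxes $F_y$. With probability at least $1-\exp(-\ell^{0.15})$, both of the following hold over the interval $[0,\tau]$.

(i) For each $y$, the net number of ones brought into row $y$ by own edges is within $M\tau R^{-8}$ of $M\tau F_y$.

(ii) All other edges together make at most $M\tau/R$ swaps between different rows of $Q$.

*Proof.* **Step 1: other edges.** By (P), we may assume that:

- own edges ring $O(kRM\tau)$ times;
- the express edges and links of $Q$ ring at most $M\tau/(2R)$ times;
- the edges light at the level-$i$ gadget cells of $Q$ ring at most $\ell^{0.22}$ times.

For the last item, there are at most $R^{22}\le\ell^{0.11}$ such cells.

The polling edges of $Q$, the edges of later levels and the base edges all stay within rows. Express edges and links of earlier levels do not lie inside $Q$. An earlier polling edge inside $Q$ touches the first or last cell of $Q$, and each of these two cells changes value at most once.

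It remains to treat the machine of an earlier level $i'$. Its edges have length at least $R_{i'}^{100}$. So it can act inside $Q$ only if $R_{i'}^{100}\le\ell$, which holds for at most $k$ levels. In that case, the level-$i'$ row containing $Q$ has $G\le R_{i'}^{21}\le\ell^{0.21}$ gadget cells of level $i'$. By (P), we may assume that the edges light at those cells ring at most $\ell^{0.22}$ times.

Going outward from the body of that row, give these cells weights $-1,-2,\dots$ on the left and $1,2,\dots$ on the right. Give all other cells weight 0. The total weight of the cells holding ones stays in an interval of length $G^2$. Each swap by the level-$i'$ machine raises it by at least 1. Any other swap that changes it uses one of the light edges just counted, and changes it by at most $2G$. So this machine makes at most $G^2+2G\ell^{0.22}$ swaps.

Earlier levels therefore make at most $\ell^{1/2}\le M\tau/(2R)$ swaps in total. This proves (ii).

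**Step 2: a Lyapunov function.** Let $X_v(t)$ be the fraction of ones among the cells representing node $v$. Own edges swap along an arc $u\to v$ of rate $w$ at total rate exactly $MwX_u(1-X_v)$.

Put $e_v=X_v-x_v$ and $\zeta=R^{-10}$. By Step 1, each row count changes by $O(kRM\tau)$. A body omits only $4R^{121}$ cells of its row. So $|e_y|\le\zeta$ at all row nodes throughout $[0,\tau]$.

Define
$$V=R^{20}\sum_{v\text{ internal}}\sqrt{e_v^2+\zeta^2}.$$
Put $g_v=e_v/\sqrt{e_v^2+\zeta^2}$ at internal nodes and $g_y=0$ at row nodes. Then $|g_v|\le1$ and $e_vg_v\ge|e_v|-\zeta$.

The second derivative of $e\mapsto\sqrt{e^2+\zeta^2}$ is at most $1/\zeta$, and $R^{-20}/\zeta=\zeta$. So a swap along $u\to v$ increases $V$ by at most $g_v-g_u+\zeta$.

For an arc $u\to v$, let
$$\Delta_{uv}=X_u(1-X_v)-x_u(1-x_v)=(1-X_v)e_u-x_ue_v.$$
We have $e_u(g_v-g_u)\le\zeta$ and $-e_v(g_v-g_u)\le\zeta$. Hence $\Delta_{uv}(g_v-g_u)\le2\zeta$. If $u$ is a row node, we have the stronger bound
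$$\Delta_{uv}(g_v-g_u)\le2\zeta-x_u|e_v|\le3\zeta-|\Delta_{uv}|.$$
The same final bound holds if $v$ is a row node, with $1-X_v$ and $e_u$ in place of $x_u$ and $e_v$.

Because $x$ is an equilibrium, $\sum_{u\to v}wx_u(1-x_v)(g_v-g_u)=0$. Let $S=\sum w|\Delta_{uv}|$, summed over the arcs that touch a row node. The machine has total rate $O(kR)$, so the drift of $V$ due to own edges is at most
$$M\big(O(kR\zeta)-S\big).$$

**Step 3: integration.** We have $0\le V\le2R^{22}$, and any swap changes $V$ by at most 2. By Step 1, edges other than own edges change $V$ by at most $2\ell^{0.22}$ in total. Own edges ring $O(k\ell\tau)\le\ell$ times in expectation. Applying (M) with $a=\ell^{0.6}$ to their contribution gives
$$M\int_0^\tau S\,dt=O\big(M\tau kR^{-9}+\ell^{0.6}\big).$$

By (M) again, the net number of ones moved by own edges into the body of row $y$ is within $M\int_0^\tau S\,dt+\ell^{0.6}$ of $M\tau F_y$. The net number they move into that row's level-$i$ gadget cells is at most $R^{21}+\ell^{0.22}$ in absolute value. These errors sum to at most $M\tau R^{-8}$, which proves (i).

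We excluded $O(R+k)$ events, each of probability $\exp(-\Omega(\ell^{0.2}))$. ∎

*Cut $b$* is the boundary between rows $b$ and $b+1$ of $Q$. Put $N_b=M\nu_b$. Within $Q$, this is the smaller of the number of ones left of the cut and the number of zeros right of it. Each swap across the cut lowers $N_b$ by one, and no other swap changes it.

**Proposition 9.** There is an absolute constant $C_1$ such that the following holds from any configuration confined to $Q$. With probability at least $1-\exp(-\ell^{0.1})$, all cuts satisfy $N_b\le M/R^6$ after $C_1$ time units.

*Proof.* Apply Lemma 8 to $O(1/\tau)$ consecutive steps of length $\tau$, each with an equilibrium for its initial profile. All steps succeed with the stated probability, and we assume they do. The number of ones in $Q$ is constant, so we keep the same $y_*$ throughout.

Let
$$\phi(t)=\max\{\theta_k,\ (1-\gamma t/4)_+^4\}.$$
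Then $\phi(t+\tau)\ge\phi(t)-\gamma\tau\phi(t)^{3/4}$. We show by induction that the profile is $\phi(t)$-good at each multiple $t$ of $\tau$. This is trivial at $t=0$.

For the inductive step, let $B=B_y(\phi(t))$. If $B>1$, the bound for row $y$ holds at all times. Otherwise, Lemma 8 and Proposition 7(A) give
$$\begin{aligned}
u_y(t+\tau)&\le u_y(t)+\tau\big(k(B-u_y(t))-2\gamma B^{3/4}+2/R\big)\\
&\le B-\gamma\tau B^{3/4}\ \le\ B_y(\phi(t+\tau)).
\end{aligned}$$
Here we used $k\tau\le1$ and $B\ge k^{-2}$.

So every step starting at time $4/\gamma$ or later starts from a $\theta_k$-good profile. Fix a cut. Edges other than own edges can only lower $\nu_b$. By Lemma 8(i) and Proposition 7(B), each such step that starts with $\nu_b>R^{-6}$ lowers $\nu_b$ by at least
$$\tau\big(2\gamma\psi(\nu_b)-R^{-7}\big)\ge\gamma\tau\psi(\nu_b).$$

For an integer $d$, the steps of this kind that start with $\nu_b\in(2^d,2^{d+1}]$ therefore take total time at most $\tau+O(1/k+2^{-|d|/4})$. Only $O(k)$ such ranges meet $[R^{-6},R]$. Their times sum to $O(1)$. ∎

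## 6. Moving the last misplaced entries

We return to the original time units. From now on $k_*$ is fixed, and constants may depend on it.

**Lemma 10.** Suppose the configuration is confined to a block $Q$ of level $i\le h$, and $N_b=N$ with $1\le N\le M_i/R_i^6$. Put $\mu=\max(s_ik_iN,L)$. With probability at least $1/32$, a swap crosses cut $b$ within time $O(1/\mu)$.

*Proof.* The definitions give $\Lambda_j\ge L2^{k_j/2}$ at every level $j$. They also give $\Lambda_i/k_i\ge\mu$.

Let $m$ be the last cell of row $b$. Until the first crossing, the process agrees with the modified process in which all edges across the cut are deleted. We claim that in the modified process, cell $m$ holds a 1 within time $O(1/\mu)$ with probability at least $1/4$. It then keeps that 1.

The claim suffices. By its mirror image, cell $m+1$ holds a 0 within a further time $O(1/\mu)$, with conditional probability at least $1/4$, and keeps it. The link $(m,m+1)$ then rings within time $1/\mu$ with probability at least $1/2$. On these events the original process has made a crossing.

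To prove the claim, place a token on a 1 left of the cut. Whenever an undeleted edge from the token's cell to a cell on its right rings, move the token along that edge, whether or not a swap occurs. The token always sits on a 1.

For $i\le j\le h$, let $H_j$ be the set of last cells of level-$j$ rows that lie in $Q$ left of the cut. Put $H_{i-1}=\{m\}$. Then $H_h\supseteq\dots\supseteq H_i\supseteq H_{i-1}$.

From a cell of $H_j\setminus H_{j-1}$, one express edge of rate $\Lambda_j$ leads into $H_{j-1}$. Its other rightward express edges stay in $H_j$. Its remaining rightward edges are one level-$j$ link and edges light at that cell. Their total rate is at most $\Lambda_j/k_j+O(L)\le2\Lambda_j/k_j$, since the $O(L)$ bound of Section 4 does not depend on $k_*$. So a token in $H_j$ satisfies
$$\Pr[\text{it reaches }H_{j-1}\text{ within time }k_j/\Lambda_j]\ \ge\ 1-\frac2{k_j}-e^{-k_j}\ \ge\ 1-\frac3{k_j}. \tag{9}$$

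*Case $\mu=L$.* Start the token on any 1 left of the cut. Each cell it can visit outside $H_h$ has a base edge into $H_h$. So the token reaches $H_h$ within time $2^{k_*}/L$ with probability at least $1/2$. Now apply (9) for $j=h,\dots,i$. By (8), $\sum_j3/k_j\le1/2$, and $\sum_jk_j/\Lambda_j=O(1/L)$. The claim follows.

*Case $\mu=s_ik_iN$.* There are at least $N$ ones left of the cut. While $H_i$ holds none of them, each has a polling edge of rate $s_ik_i$ into $H_i$. So with probability at least $1/2$, some cell of $H_i$ holds a 1 within time $1/\mu$. Start the token there and apply (9) with $j=i$. ∎

*Proof of Theorem 2.* The total rate was bounded in Section 4. Put $\lambda=\lambda_*L$, where $\lambda_*\le1$ is a small positive constant.

Start from any configuration confined to a block of level $i\le h$. Let $T_i$ be the time until it is confined to a level-$(i+1)$ block. We show that
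$$\mathbb E\,e^{\lambda T_i}\le2R_i\exp\big(O(L/s_i)\big). \tag{10}$$
All bounds below are uniform over starting configurations, so they multiply by the strong Markov property.

First, repeat Proposition 9 until it succeeds. Each attempt takes time $C_1/s_i$. Put $a=\lambda C_1/s_i$, so that $a\le C_1k_i^2$ by (8). The exponential moment of the total time is at most
$$\frac{e^a}{1-\exp(a-\ell_i^{0.1})}\le2e^a.$$

Next, fix a cut. By Lemma 10, the time for $N_b$ to fall from $N$ to $N-1$ is dominated by $O(1/\mu)$ times a geometric variable of mean 32. Since $\lambda/\mu\le\lambda_*$ is small, its exponential moment is at most
$$\exp\big(O(\lambda/\mu)\big)\le\exp\Big(O\Big(\frac{L}{s_ik_iN}\Big)\Big).$$
As $\sum_{N\le M_i}1/N\le k_i$, the time until $N_b=0$ has exponential moment at most $\exp(O(L/s_i))$. Taking the maximum over the cuts costs a factor of at most $R_i$.

Suppose every $N_b$ is zero. Then the configuration is confined to the first row of the block that contains a 1, or to the last row if there is none. This proves (10).

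Once the configuration is confined to a base block, it has fewer than $4^{k_*}$ inversions. Every swap removes at least one. Until the array is sorted, swaps occur at rate at least $L2^{-k_*}$. For $\lambda_*\le2^{-k_*-1}$, the remaining time therefore has exponential moment $O(1)$.

Finally, $\prod_i2R_i\le\prod_iR_i^2\le4^L$. Multiplying (10) over the levels and using (8),
$$\mathbb E\,e^{\lambda T}\le O(1)\cdot4^L\exp\Big(O\Big(L\sum_i1/s_i\Big)\Big)=e^{O(L)}.$$
This proves Theorem 2, and with it Theorem 1. ∎
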